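\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{theorem}{Theorem}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Order}{{\rm O}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arccot}{arccot}
\numberwithin{equation}{section}

\title[Local and global Alexandrov embeddings in $\Sp^3$]
{A short proof of the local-to-global theorem for mean-convex Alexandrov
embedded surfaces in the 3-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hauswirth, Kilian and Schmidt proved that a mean-convex surface of bounded
curvature in $\Sp^3$ is Alexandrov embedded if, on every ball of a fixed
radius, it is $\mathrm C^1$-close to a mean-convex Alexandrov embedding with
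controlled geometry. We give a short proof, which needs no bound on the
derivative of the second fundamental form.
\end{abstract}
\maketitle

\section{Introduction}

The surfaces studied here are immersed in the unit sphere $\Sp^3\subset\R^4$
and bound an immersed 3-manifold on their mean-convex side. Neither the surface
nor the 3-manifold has to be compact. As in \cite[Section~2.1]{HKS}, the
surface $M$ is connected and oriented, and the orientation selects the unit
normal $\nu$ of each immersion of $M$. Curvatures always refer to this normal.
The following notion is taken from \cite{HKS}.

\begin{definition}\label{def}
A smooth immersion $f:M\to\Sp^3$ is a mean-convex Alexandrov embedding if it is
the restriction of an immersion $F:N\to\Sp^3$ of a connected 3-manifold with
boundary $\partial N=M$ and inward normal $\nu$, such that

{\rm(i)} the principal curvatures of $f$ satisfy $\kappa_1+\kappa_2\ge0$, and

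{\rm(ii)} the metric which $F$ induces on $N$ is complete.
\end{definition}

Since $M$ is closed in $N$, condition (ii) makes $f$ complete as well.

Hauswirth, Kilian and Schmidt \cite{HKS} showed that this property can be
tested, up to a small error, on balls of a fixed radius. Their work develops a
perturbation technique from \cite{KS}, and their proof has two long parts. The
first is a chord-arc bound, obtained by moving chords along Killing fields and
a gradient flow. It requires a bound $|\nabla\mathfrak h|\le C$ on the second
fundamental form. The second part builds local pieces of $N$ and matches their
cut loci by a continuity argument in the length of chords.

We deduce both parts from one application of the maximum principle. It says
that two boundary points of a mean-convex domain can be joined by three jumps
between boundary points, each shorter than the original distance by a definite
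amount (Lemma~\ref{three}). Iteration gives the chord-arc bound
(Proposition~\ref{chordarc}). A cutoff in the collar turns the approximating
3-manifolds into ones which locally have exactly the given boundary
(Lemma~\ref{perturb}). The same iteration, applied to the fibre product of two
of them, shows that they agree (Proposition~\ref{companion}). We can then glue
metric balls, without comparing any cut loci. The outcome is the following

\begin{theorem}
For every $c\in(0,\frac\pi2]$ there are $\epsilon,R>0$ with the following
property. Let $f:M\to\Sp^3$ be an immersion with non-negative mean curvature
and $|\kappa_1|,|\kappa_2|\le\cot(c)$. Assume that for every $p\in M$ there is
a mean-convex Alexandrov embedding $f_p:M\to\Sp^3$ whose cut locus function is
at least $c$ and which satisfies
\begin{equation}\label{close}
\|f-f_p\|_{\mathrm C^1(B(p,R))}<\epsilon .
\end{equation}
Then $f$ is a mean-convex Alexandrov embedding.
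\end{theorem}

The ball and the norm refer to the metric induced by $f$. Cut locus functions
never exceed $\frac\pi2$, so the range of $c$ is no restriction. This is the
main theorem of \cite{HKS} with the hypothesis $|\nabla\mathfrak h|\le C$ on the
$f_p$ removed, and with constants that depend on $c$ alone. The proof uses no
result of \cite{HKS}.

The overall plan of a chord-arc bound, a perturbation and a gluing is that of
\cite{HKS}. Lemma~\ref{three} is a local and quantitative form of Frankel's
argument \cite{Fra}, which shows that a compact mean-convex boundary is
connected when the Ricci curvature is positive \cite{Law,Ich}. Its proof uses
the sum of two distance functions, as in Petersen and Wilhelm \cite{PW}, and
upper barriers in the sense of Calabi \cite{Cal}. The cutoff in
Lemma~\ref{perturb} is a localized version of one used for closed hypersurfaces
by Lambert and M\"ader-Baumdicker \cite[Lemma~3]{LM}; see also
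\cite[Section~2.1]{YZ}. What is added here is the three-jump statement and its
use on fibre products.

\section{Collars and fibre products}

\subsection{Domains}
A \emph{domain} is a connected 3-manifold $X$ with non-empty boundary, together
with an immersion $F:X\to\Sp^3$ which induces a complete metric. All paths are
Lipschitz, and a path in $X$ has the same length as its image in $\Sp^3$. Closed
balls in a complete, locally compact length space are compact
\cite[Section~2.5]{BBI}, and this applies to $X$. Since $F$ is locally
injective, a lift to $X$ of a path in $\Sp^3$ is determined by its initial
point. By completeness the lift exists at least until it meets $\partial X$.

\subsection{Cut locus function}
Let $f$ and $N$ be as in Definition~\ref{def}. The cut locus function assigns to
$x\in M$ the largest length up to which the inward normal geodesic from $x$
realizes the distance to $M$. Every point of $N$ lies on such a minimizing
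segment. No such segment passes the first focal point, which lies at distance
$\arccot\max(\kappa_1,\kappa_2)\le\frac\pi2$. Therefore
\begin{equation}\label{inradius}
\dist_N(z,M)\le\tfrac\pi2\qquad\text{for all }z\in N.
\end{equation}
If the cut locus function is at least $c$, then
$\max(\kappa_1,\kappa_2)\le\cot(c)$, and so $|\kappa_i|\le\cot(c)$ by
mean-convexity. In this case the normal geodesics identify $M\times[0,c)$
diffeomorphically with the collar $\{z\in N\mid\dist_N(z,M)<c\}$. The second
coordinate is the distance to $M$, and on the collar $F$ is equal to
\begin{equation}\label{Phi}
\Phi(x,t)=\cos(t)f(x)+\sin(t)\nu(x).
\end{equation}

\subsection{Collar estimate}
Throughout the paper we put $\delta=c/1000$. Formula \eqref{Phi} makes sense for
any immersion $f$ with $|\kappa_i|\le\cot(c)$. Let $g$ be the induced metric,
and give $M\times[0,2\delta]$ the product metric $g+dt^2$. Then
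$I(\xi,\tau)=df(\xi)+\tau\nu$ maps each tangent space isometrically into $\R^4$.
Differentiating \eqref{Phi} and using $\cot(c)\le1/c$ gives
\begin{equation}\label{collar}
|d\Phi-I|\le(2+\cot(c))\,t\le\tfrac1{100}\qquad\text{on }M\times[0,2\delta].
\end{equation}

\subsection{Fibre products}
For two domains $(X_1,F_1)$ and $(X_2,F_2)$ we set
\begin{align*}
P&=\{(z_1,z_2)\in X_1\times X_2\mid F_1(z_1)=F_2(z_2)\},\\
\partial P&=\{(z_1,z_2)\in P\mid z_1\in\partial X_1\text{ or }
z_2\in\partial X_2\}.
\end{align*}
Both sets are closed in $X_1\times X_2$ and carry the subspace topology. Let
$F:P\to\Sp^3$ be the common value of $F_1$ and $F_2$. It is a local homeomorphism
on the interior $P\setminus\partial P$, which thereby becomes a Riemannian
manifold locally isometric to $\Sp^3$. Paths in $\Sp^3$ lift uniquely to $P$, at
least until the lift meets $\partial P$. We need no regularity of $\partial P$.

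The length of a path in $P$ is the length of its image under $F$. Let
$\dist_P\in[0,\infty]$ be the resulting distance. The Arzel\`a-Ascoli theorem,
applied in both factors, shows that points at finite distance are joined by
shortest paths, that $\dist_P$ is lower semicontinuous, and that closed balls
are compact. We call $P$ \emph{mean-convex at} $(z_1,z_2)\in\partial P$ if
$\partial X_i$ has non-negative inward mean curvature at $z_i$ for each $i$
with $z_i\in\partial X_i$.

If the two domains are the same, then a path which starts on the diagonal stays
on it, by uniqueness of lifts. The diagonal is then an isometric copy of the
domain, at infinite distance from the rest of $P$.

\section{Chord-arc bound}

We need one second derivative computation, which is carried out in the
appendix.

\begin{lemma}\label{barrier}
Let $\Sigma\subset\Sp^3$ be a smooth surface with non-negative mean curvature at
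$x$ with respect to the unit normal $\nu$. Let $z_0=\cos(t)x+\sin(t)\nu$ with
$0<t<\pi$. Then near $z_0$ there is a smooth map $z\mapsto y(z)\in\Sigma$ with
$y(z_0)=x$, such that $\psi(z)=\dist_{\Sp^3}(z,y(z))$ satisfies
$\Delta\psi(z_0)\le-2t$.
\end{lemma}

In the next two statements $P$ is the fibre product of any two domains, and
$\dist=\dist_P$.

\begin{lemma}\label{three}
Let $a,b\in\partial P$ with $\dist(a,b)=2r\in(0,4]$. Assume that $P$ is
mean-convex at all boundary points within distance $5$ of $a$. Then there are
$a',b'\in\partial P$ with
\[
\max\{\dist(a,a'),\,\dist(a',b'),\,\dist(b',b)\}\le\ell:=2r-\tfrac{r^3}{200}.
\]
\end{lemma}

\begin{proof}
Note that $\ell\ge1.98\,r$. Let $S_a$ and $S_b$ be the compact sets of boundary
points within distance $\ell$ of $a$ and of $b$, respectively. Suppose that the
lemma fails, so that
\begin{equation}\label{apart}
\dist(a',b')>\ell\qquad\text{for all }a'\in S_a\text{ and }b'\in S_b .
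\end{equation}
Let $m$ be the midpoint of a shortest path from $a$ to $b$. A boundary point
within distance $0.9\,r$ of $m$ would belong to $S_a\cap S_b=\emptyset$. Hence
the closed ball of radius $\frac r2\le1$ about $m$ lies in the interior of $P$,
and $F$ maps it isometrically onto a convex ball in $\Sp^3$.

\smallskip
\noindent{\it Claim 1.} Every $w\in\partial P$ with $\dist(m,w)\le1.25\,r$
belongs to $S_a\cup S_b$.

The two halves of the path from $a$ to $b$ leave $m$ in opposite directions. A
shortest path from $m$ to $w$ therefore makes an angle of at most $\frac\pi2$
with one of them, say the one leading to $a$. The points at distance $\frac r2$
from $m$ on these two paths are at most $r/\sqrt2$ apart. Cutting the corner
gives
\[
\dist(a,w)\le\tfrac r2+\tfrac r{\sqrt2}+\left(1.25\,r-\tfrac r2\right)
<1.96\,r<\ell ,
\]
which proves Claim~1.

\smallskip
Let $D$ be the closed ball of radius $\frac r{10}$ about $m$. On $D$ consider
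the continuous functions $u_a=\dist(\cdot,S_a)$ and $u_b=\dist(\cdot,S_b)$. Both
are at most $r$ at $m$, and hence at most $1.1\,r$ on $D$. By \eqref{apart} we
have $u_a+u_b>\ell$. The function
\[
\varphi=u_a+u_b+\tfrac r2\dist(m,\cdot)^2
\]
is thus at most $2r$ at $m$ and larger than $\ell+\frac{r^3}{200}=2r$ on
$\partial D$. It attains its minimum at an interior point $z_0$ of $D$.

\smallskip
\noindent{\it Claim 2.} Near $z_0$ there is a smooth function $\psi_a\ge u_a$
with $\psi_a(z_0)=u_a(z_0)$ and $\Delta\psi_a(z_0)\le-2u_a(z_0)$. The same holds
with $b$ in place of $a$.

Put $t=u_a(z_0)$, so that $0<t\le1.1\,r<\pi$. Let $\gamma$ be a shortest path
from $z_0$ to a nearest point $w$ of $S_a$. It stays within distance $1.2\,r$ of
$m$, so by Claim~1 it can meet $\partial P$ only in $S_a\cup S_b$. It misses
$S_b$ by \eqref{apart}, because $t\le\ell$, and it meets $S_a$ only at $w$. Apart
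from its end point, $\gamma$ is therefore a geodesic in the interior of $P$.

We may assume that $w=(x,w_2)$ with $x\in\partial X_1$. Choose neighbourhoods
$U_1$ of $x$ and $U_2$ of $w_2$ on which $F_1$ and $F_2$ are injective. For $z$
near $z_0$ and $y\in\partial X_1$ near $x$, the shortest arc from $F(z)$ to
$F_1(y)$ is close to $F\circ\gamma$. Lift this arc to $P$, starting at $z$. The
lift follows $\gamma$ through the interior until it is close to $w$, and its
short remainder stays in $U_1\times U_2$. If the whole arc lifts, then the first
component of the lift ends at $y$. So in every case the lift meets $\partial P$,
and the first point $w'$ where it does so tends to $w$ as $(z,y)\to(z_0,x)$. For
$(z,y)$ close enough to $(z_0,x)$ we have $\dist(m,w')\le1.25\,r$, and $w'$ lies
outside the compact set $S_b$. Claim~1 gives $w'\in S_a$, and hence
\begin{equation}\label{support}
u_a(z)\le\dist_{\Sp^3}(F(z),F_1(y)),\qquad\text{with equality at }(z_0,x).
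\end{equation}
Taking $z=z_0$ and varying $y$ shows that $F\circ\gamma$ meets the surface
$F_1(U_1\cap\partial X_1)$ orthogonally. It arrives from the inner side. Since
$\dist(a,w)\le r+1.2\,r<5$, the mean curvature at $x$ is non-negative. Now
Lemma~\ref{barrier} and \eqref{support} provide $\psi_a$. The same argument
provides $\psi_b$, and Claim~2 is proved.

\smallskip
The smooth function $\psi_a+\psi_b+\frac r2\dist(m,\cdot)^2$ lies above $\varphi$
and agrees with it at $z_0$, so it has a local minimum there. For
$\rho=\dist(m,\cdot)$ we have $\Delta\rho^2=2+4\rho\cot(\rho)\le6$. Taking the
Laplacian at $z_0$ gives the contradiction
\[
0\le-2\bigl(u_a(z_0)+u_b(z_0)\bigr)+3r<-2\ell+3r<0.\qedhere
\]
\end{proof}

\begin{corollary}\label{chain}
There is an integer $n\ge1$, depending only on $c$, with the following property.
Let $a,b\in\partial P$ with $\dist(a,b)\le4$, and let $P$ be mean-convex at all
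boundary points within distance $5n$ of $a$. Then there are points
$a=a_0,a_1,\dots,a_k=b$ of $\partial P$ with $k\le n$ and
$\dist(a_i,a_{i+1})\le\frac\delta2$.
\end{corollary}

\begin{proof}
Put $\sigma=(\frac\delta2)^3/1600$, $j=\lceil4/\sigma\rceil$ and $n=3^j$. Start
with the single jump from $a$ to $b$. In each of $j$ rounds, replace every jump
longer than $\frac\delta2$ by the three jumps of Lemma~\ref{three}. Each new jump
is shorter than the one it replaces by at least $\sigma$, so in the end none is
longer than $\frac\delta2$. At every stage there are at most $n$ jumps, each of
length at most $4$. The lemma therefore needs mean-convexity only within
distance $4(n-1)+5\le5n$ of $a$.
\end{proof}

\begin{proposition}\label{chordarc}
A mean-convex Alexandrov embedding whose cut locus function is at least $c$
satisfies
\[
\dist_M(x,y)\le3n\dist_N(x,y)\qquad\text{for all }x,y\in M.
\]
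\end{proposition}

\begin{proof}
Put $L=\dist_N(x,y)$. If $L\le\frac\delta2$, then a shortest path from $x$ to $y$
stays in $M\times[0,\delta]$. Projecting it to $M$ and using \eqref{collar} gives
$\dist_M(x,y)\le2L$. If $L\le4$, then Corollary~\ref{chain}, applied with
$X_1=X_2=N$, and the first case give $\dist_M(x,y)\le n\delta$.

For arbitrary $L>\frac\delta2$, cut a shortest path into at most $1+2L$ pieces of
length at most $\frac12$. Replace each division point by a nearest point of $M$.
By \eqref{inradius}, consecutive points are then at most $\pi+\frac12<4$ apart in
$N$. Hence $\dist_M(x,y)\le(1+2L)\,n\delta\le3nL$.
\end{proof}

\section{Collar perturbation}

We now fix $\Lambda=20n^2$ and $R=4\Lambda$, and let $f$ and $f_p$ be as in the
Theorem. From here on $g$, $\nu$, $\Phi$, $I$, $\dist_M$ and the balls
$B(p,\cdot)\subset M$ belong to $f$. Two points $p,x\in M$ are called
\emph{neighbours} if $\dist_M(p,x)\le\Lambda$. Let $F_p:N_p\to\Sp^3$ be the
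extension of $f_p$. On the collar $M\times[0,c)\subset N_p$ it is equal to
$\Phi_p=\cos(t)f_p+\sin(t)\nu_p$. We keep the manifold $N_p$ and change only the
immersion.

\begin{lemma}\label{perturb}
If $\epsilon$ is small enough, depending only on $c$, then for each $p\in M$
there is an immersion $G_p:N_p\to\Sp^3$ such that $X_p=(N_p,G_p)$ is a domain
with the following properties, where $\dist_p$ denotes its distance function.

{\rm(i)} $G_p=\Phi$ on $B(p,3\Lambda)\times[0,\delta]$.

{\rm(ii)} $\dist_p(z,M)\le\frac74$ for all $z\in X_p$.

{\rm(iii)} If $x$ is a neighbour of $p$ and $y\in M$ satisfies
$\dist_p(x,y)\le5n$, then $y$ is a neighbour of $x$.
\end{lemma}

\begin{proof}
Let $U=B(p,R)\times[0,2\delta)$. Choose a smooth function $\chi:N_p\to[0,1]$ with
support in $U$, equal to $1$ on $B(p,3\Lambda)\times[0,\delta]$, and with
$|d\chi|\le3/\delta$ with respect to $g+dt^2$. It can be taken as the product of
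a function of $t$ and a smoothed function of $\dist_M(p,\cdot)$. Define $G_p=F_p$
outside $U$, and
\[
G_p=\frac{\chi\Phi+(1-\chi)\Phi_p}{|\chi\Phi+(1-\chi)\Phi_p|}\qquad\text{on }U.
\]
The following estimates hold on $U$ for small $\epsilon/\delta$, with absolute
implied constants. The normal is a smooth function of an immersion and its first
derivative, so \eqref{close} gives $\nu_p=\nu+\Order(\epsilon)$ and
$\Phi_p=\Phi+\Order(\epsilon)$. In particular $G_p$ is well defined and smooth,
and
\[
dG_p=\chi\,d\Phi+(1-\chi)\,d\Phi_p+\Order(\epsilon/\delta).
\]
Estimate \eqref{collar}, applied to $f$ and to $f_p$, gives
$|d\Phi-I|\le\frac1{100}$ and $|d\Phi_p-I|\le\frac1{100}+\Order(\epsilon)$. We fix
$\epsilon$ so small that both $dG_p$ and $d\Phi_p$ differ from $I$ by at most
$\frac1{50}$.

Then $G_p$ is an immersion, and on all of $N_p$ the lengths measured by $G_p$ and
by $F_p$ differ by a factor of at most $1.1$. The same is true for $f$ and $f_p$
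on $B(p,R)$. Hence $X_p$ is complete. Property (i) holds by construction, and
(ii) follows from \eqref{inradius} and $1.1\cdot\frac\pi2<\frac74$.

For (iii) we apply Proposition~\ref{chordarc} to $f_p$. It gives a path in $M$
from $x$ to $y$ whose length with respect to $f_p$ is at most
$3n\cdot1.1\cdot5n$. As long as this path stays in $B(p,R)$, its length with
respect to $g$ is at most $1.1^2\cdot15n^2<\Lambda$. So it never leaves
$B(p,2\Lambda)$, and $\dist_M(x,y)\le\Lambda$.
\end{proof}

\section{From local domains to a global Alexandrov embedding}

A path in $X_p$ and a path in $X_q$ are called \emph{companions} if they start at
the same point of $M$ and are lifts of the same path in $\Sp^3$. Companions have
equal length, and a path has at most one companion in each $X_q$.

\begin{proposition}\label{companion}
Let $x$ be a neighbour of $p$ and of $q$. Then every path in $X_p$ which starts
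at $x$ and has length at most $4$ has a companion in $X_q$. If one of the two
paths ends at a point $y\in M$, then so does the other.
\end{proposition}

\begin{proof}
Let $P$ be the fibre product of $X_p$ and $X_q$, and put $a=(x,x)$.

\smallskip
\noindent{\it Claim.} Every $b\in\partial P$ with $\dist_P(a,b)\le4$ has the form
$(y,y)$ with $y\in B(x,\Lambda)$.

Let $(w_1,w_2)\in P$ lie within distance $5n$ of $a$. If $w_1\in M$, then
$w_1\in B(p,3\Lambda)$ by Lemma~\ref{perturb}(iii). By part (i) of that lemma,
the boundary of $X_p$ is given there by $f$ with inward normal $\nu$, and so it
is mean-convex. The same applies to $w_2$. Thus Corollary~\ref{chain} provides a
chain $a=a_0,\dots,a_k=b$ in $\partial P$ with $k\le n$.

We show by induction that $a_i=(x_i,x_i)$ with $x_i\in M$ and
$\dist_M(x,x_i)\le i\delta$. Suppose this holds for some $i<k$. The set
$V=B(x_i,\delta)\times[0,\delta)$ is open in both $X_p$ and $X_q$. Since
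$n\delta<\Lambda$, we have $G_p=G_q=\Phi$ on $V$. By \eqref{collar}, a path of
length at most $\frac\delta2$ starting at $x_i$ cannot leave $V$ in either
domain. The two components of a shortest path from $a_i$ to $a_{i+1}$ are
therefore lifts of one path under the immersion $\Phi|_V$. They have the same
initial point, so they coincide. As $a_{i+1}\in\partial P$, their common end
point is some $x_{i+1}\in B(x_i,\delta)$. This proves the claim.

\smallskip
Now let a path in $X_p$ be given as in the statement. Wherever its companion is
defined, the pair is a path in $P$ within distance $4$ of $a$. At an interior
point of $P$ the companion can be continued. At a point of $\partial P$ it can
be continued too, since by the claim and Lemma~\ref{perturb}(i) the two domains
coincide near that point. By completeness of $X_q$ the companion exists on the
whole parameter interval. The last assertion follows from the claim.
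\end{proof}

\begin{corollary}\label{meet}
Let each of $x,y\in M$ be a neighbour of $p$ and of $q$. Let $\alpha$ and $\beta$
be paths in $X_p$ of length less than $2$ which start at $x$ and $y$. If $\alpha$
and $\beta$ have the same end point, then so do their companions in $X_q$.
\end{corollary}

\begin{proof}
The path $\alpha$ followed by the reverse of $\beta$ runs from $x$ to $y$ and has
length less than $4$. Its companion ends at $y$. By uniqueness it consists of the
companion of $\alpha$ followed by the reverse of the companion of $\beta$.
\end{proof}

\begin{proof}[Proof of the Theorem]
For $x\in M$ let $W_x$ be the open ball of radius $2$ about $x$ in $X_x$. We glue
these balls together.

\smallskip
\noindent{\it Transition maps.} Let $p$ be a neighbour of $x$. For $z\in W_x$
choose a path of length less than $2$ from $x$ to $z$, and let
$\tau_x^p(z)\in X_p$ be the end point of its companion. By Corollary~\ref{meet}
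this does not depend on the path. Exchanging the roles of $X_x$ and $X_p$ gives
an inverse. So $\tau_x^p$ is a bijection onto the open ball of radius $2$ about
$x$ in $X_p$, and it preserves the distance from $x$. Prolonging paths by short
pieces shows that $\tau_x^p$ and its inverse are continuous. Since
$G_p\circ\tau_x^p=G_x$, the map $\tau_x^p$ is a diffeomorphism onto that ball. It
fixes each point of $W_x\cap M$ by Proposition~\ref{companion}, and $\tau_x^x$ is
the identity.

\smallskip
\noindent{\it Gluing.} For $z\in W_x$ and $z'\in W_y$ we write $z\sim z'$ if
\begin{equation}\label{relation}
\tau_x^p(z)=\tau_y^p(z')
\end{equation}
for some common neighbour $p$ of $x$ and $y$. By Corollary~\ref{meet}, equation
\eqref{relation} then holds for every common neighbour. It also implies
$\dist_p(x,y)<4$, so that $x$ and $y$ are neighbours by Lemma~\ref{perturb}(iii).
The relation is reflexive and symmetric. It is transitive, because
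$z\sim z'\sim z''$ with $z'\in W_y$ can be tested with the single choice $p=y$.
Let $N$ be the quotient of the disjoint union of all $W_x$.

Between $W_x$ and $W_y$ the relation is empty unless $x$ and $y$ are neighbours,
and in that case it reads $z=\tau_y^x(z')$. So it is closed in $W_x\times W_y$,
and it is the graph of a diffeomorphism between open subsets which carries $G_y$
to $G_x$. For $x=y$ it is the identity. Therefore $N$ is a Hausdorff 3-manifold
with boundary which contains each $W_x$ as an open subset, and the maps $G_x$
define an immersion $F:N\to\Sp^3$.

\smallskip
\noindent{\it Boundary.} The boundary of $N$ is the union of the sets
$W_x\cap M$. Since the transition maps fix the points of $M$, distinct points of
$M$ are never identified. Conversely, every $y\in W_x\cap M$ is a neighbour of
$x$ by Lemma~\ref{perturb}(iii), and it is identified with the centre of $W_y$.
Hence $\partial N=M$. By Lemma~\ref{perturb}(i) we have $F|_M=f$, with inward
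normal $\nu$. As $M$ and all $W_x$ are connected, so is $N$. Being connected and
Riemannian, $N$ is also second countable.

\smallskip
\noindent{\it Completeness.} Let $z\in W_x$. By Lemma~\ref{perturb}(ii) there is
$y\in M$ with $\dist_x(y,z)\le\frac74$. Then $\dist_x(x,y)<4$, so $y$ is a
neighbour of $x$. Thus $z=\tau_y^x(z')$ for some $z'\in W_y$ with
$\dist_y(y,z')\le\frac74$, and $z\sim z'$. The closed ball $K$ of radius
$\frac{15}8$ about $y$ in $X_y$ is a compact subset of $W_y$, hence closed in $N$.
A path in $N$ which starts at $z'$ and leaves $K$ has length at least $\frac18$.
So every open ball of radius $\frac18$ in $N$ lies in a compact set, and $N$ is
complete.

The mean curvature of $f$ is non-negative by assumption, so $f$ satisfies
Definition~\ref{def}.
\end{proof}

\section{Appendix -- Proof of Lemma~\ref{barrier}}

\begin{proof}
For $z\in\Sp^3$ near $z_0$ let $z^\top$ be the orthogonal projection of
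$z\in\R^4$ onto $T_x\Sigma$. Put $y(z)=\exp^\Sigma_x(z^\top)$. Then $y(z_0)=x$,
and $\psi$ is smooth near $z_0$ because $0<t<\pi$.

Let $e_1,e_2$ be orthonormal principal directions at $x$, and let
$e_3=-\sin(t)x+\cos(t)\nu$. These vectors form an orthonormal basis of
$T_{z_0}\Sp^3$. So $\Delta\psi(z_0)$ is the sum of the second derivatives of
$\psi$ along the three geodesics $z_i(s)=\cos(s)z_0+\sin(s)e_i$ at $s=0$. Along
$z_3$ we have $y=x$ and $\psi=t+s$, which contributes nothing. For $i=1,2$ we
have
\[
y(z_i(s))=\exp^\Sigma_x(\sin(s)e_i)
=x+se_i+\tfrac{s^2}2(\kappa_i\nu-x)+\Order(s^3),
\]
and therefore
\[
\cos\psi(z_i(s))=\langle z_i(s),y(z_i(s))\rangle
=\cos(t)+s^2\left(1-\cos(t)+\tfrac12\kappa_i\sin(t)\right)+\Order(s^3).
\]
The second derivative of $\psi$ along $z_i$ is thus $-2\tan(\frac t2)-\kappa_i$.
Summing gives
\[
\Delta\psi(z_0)=-4\tan(\tfrac t2)-(\kappa_1+\kappa_2)\le-2t.\qedhere
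\]
\end{proof}

\end{document}
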